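\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf An elementary classification of the meromorphic solutions
of a third order nonlinear differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\textbf{Abstract}.
Conte and Ng showed that every meromorphic solution of
$c_0u'''+6u^4+c_1u''+c_2uu'+c_4u'+c_5u^2+c_6u+c_7=0$
is elliptic or degenerate elliptic, and they listed the coefficients for
which nonconstant ones exist. We give a short proof of both results which
can be checked by hand. Cauchy's estimates replace Nevanlinna theory, and one
identity for a planar Hamiltonian system replaces the overdetermined
systems of the subequation method. A misprint in the list is corrected.
\end{quotation}

\noindent{\footnotesize{\it Mathematics Subject Classification:} 34M05, 30D35, 33E05.}

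\section{Introduction}

The travelling waves of an autonomous partial differential equation obey
an ordinary differential equation (ODE), and those known in closed form are
often meromorphic in the complex plane. For the Kuramoto--Sivashinsky
equation, Eremenko \cite{Eremenko} proved that all meromorphic travelling
waves lie in the class $W$, made of the elliptic functions, the rational
functions of one exponential $e^{kz}$ and the rational functions of $z$.
Conte and Ng \cite{CN} obtained the same conclusion for
\begin{equation}
c_0u'''+6u^4+c_1u''+c_2uu'+c_4u'+c_5u^2+c_6u+c_7=0,\qquad c_0\neq0,
\label{ode0}
\end{equation}
and they determined when such solutions exist. (A term $c_3u^3$ can be
removed by adding a constant to $u$.)

The proof in \cite{CN} has two stages. Nevanlinna theory, through Clunie's
lemma, gives membership of $W$. Then a theorem of Briot and Bouquet and the
subequation method \cite{MC} lead to overdetermined algebraic systems; the
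largest one starts with $21$ equations and needs three Laurent series up to
their ninth term. Later accounts of the method \cite{DK,CNW} also use
Hermite's decomposition into simple elements, but they still rest on
Nevanlinna theory and on the matching of Laurent coefficients. The proof
below uses neither. It needs only Cauchy's estimates, Liouville's theorem,
the residue theorem, the definition of the Weierstrass function $\zeta$
and the local existence theorem for ODEs.

Let $a$ be a cube root of $c_0$. Replacing $u(z)$ by $u(az)$ turns
(\ref{ode0}) into
\begin{gather}
u'''+6u^4+Au''+Buu'+Cu'+Du^2+Eu+F=0,
\label{ode}\\
(A,B,C,D,E,F)=(c_1/a^2,\ c_2/a,\ c_4/a,\ c_5,\ c_6,\ c_7).
\nonumber
\end{gather}
Write $\omega=e^{2\pi i/3}$. Changing $a$ to $\omega a$ divides all the
residues of a solution of (\ref{ode}) by $\omega$.

We begin with the local argument of \cite{Eremenko,CN}. At a pole of order
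$n$, only $u'''$ can balance $6u^4$. Hence $4n=n+3$, the pole is simple, and
its residue $r$ satisfies $r^3=1$. Suppose that two different solutions have
a pole at $0$ with the same residue. Their difference is $cz^j+\cdots$ with
$c\ne0$ and $j\ge0$. Subtracting the two equations and taking the coefficient
of $z^{j-3}$ gives $j(j-1)(j-2)+24=0$, which is impossible. Since
(\ref{ode}) is autonomous, it follows that
\emph{two poles of a solution with the same residue differ by a period}.

The result to be proved is the following.

\begin{thm}[Conte and Ng]
Every meromorphic solution of (\ref{ode0}) belongs to the class $W$.
A nonconstant meromorphic solution exists if and only if, for some cube root
$a$ of $c_0$, one of the following five sets of conditions holds:
\begin{align*}
S_{3a}:\quad & B=D=F=0,\quad C=A^2/12;\\[1mm]
S_{3b}:\quad & A=B=C=0,\quad F=D^2/128;\\[1mm]
S_{2A}:\quad & B=0,\quad 4D=A^2-12C,\quad 144E=-A(A^2+36C),\\
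             & 1536F=(12C-A^2)(36C-11A^2);\\[1mm]
S_{2B}:\quad & 144C=44A^2+8AB-B^2,\quad 48D=-32A^2-24AB-7B^2,\\
             & 144E=-(A+B)(12A^2+6AB+B^2),\\
             & 55296F=-B(4A+3B)(48A^2+20AB+B^2);\\[1mm]
S_{1}:\quad  & 1152E=(2A-B)(-28A^2+16AB-B^2+144C-48D),\\
             & 2^{13}3^2F=(44A^2-32AB+5B^2-144C+144D)\\
             & \hspace{35mm}\times(-4A^2+B^2+48C+16D).
\end{align*}
\end{thm}

This is Theorem 1 of \cite{CN}, with the two polynomials of $S_1$ in factored
form, and with two points made precise. First, constant solutions always
exist, so the list concerns nonconstant ones. Second, the factor $c_2$ is
missing from the value of $c_7$ in $S_{2B}$ in the arXiv text of \cite{CN};
the remark in section \ref{sec2} shows that it is needed.

The only growth estimate that we use is the next lemma. The device of
maximizing a weighted modulus is familiar from the proof of Zalcman's lemma
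\cite{Zalcman}.

\begin{lemma}\label{bound}
There is a constant $K$, depending only on $A,\dots,F$, such that
$|u(z_0)|\le K$ for every solution of (\ref{ode}) holomorphic on the closed
disc $|z-z_0|\le1$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $(1-|z-z_0|)|u(z)|$ on the disc. We may assume
$M>0$. Let it be attained at $z_1$, and put $d=1-|z_1-z_0|\in(0,1]$.
Then $|u(z_1)|=M/d$, and $|u(z)|\le 2M/d$ for $|z-z_1|\le d/2$.
Cauchy's estimates give $|u^{(j)}(z_1)|\le j!\,(2/d)^{j+1}M$.
Evaluating (\ref{ode}) at $z_1$ and multiplying by $d^4$, we get
$6M^4\le K_1(1+M^2)$, where $K_1$ depends only on the coefficients.
This bounds $M$, and $|u(z_0)|\le M$.
\end{proof}

We now prove the first part of Theorem 1. Let $u$ be a nonconstant
meromorphic solution of (\ref{ode}). Its group of periods $\Gamma$ is
$\{0\}$, or $(2\pi i/k)\mathbb Z$, or a lattice. Put respectively
\[
\phi(z)=\frac1z,\qquad \phi(z)=\frac k2\coth\frac{kz}2,\qquad
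\phi(z)=\zeta(z;\Gamma).
\]
In each case $\phi$ is odd, its set of poles is $\Gamma$, and
$\phi(z)=1/z+O(z)$ at $0$. In the first two cases $\phi$ is
$\Gamma$-periodic, it is bounded at distance $>1$ from $\Gamma$, and
$\phi'+\phi^2$ is constant. In the third case $\phi'$ is elliptic, and so is
any combination of translates of $\phi$ whose coefficients have zero sum.

For $j$ modulo $3$, the poles of $u$ with residue $\omega^j$, if there are
any, form one class $z_j+\Gamma$. Let $f_j(z)=\phi(z-z_j)$ if there are such
poles, and $f_j=0$ otherwise. The points within distance $1$ of a pole form a
compact set modulo $\Gamma$, so Liouville's theorem takes the following form.
\begin{itemize}
\item[(L)] An entire $\Gamma$-periodic function is constant if it is bounded
at distance $>1$ from the poles of $u$. When $\Gamma$ is a lattice, this
boundedness is automatic.
\end{itemize}
The function $u-\sum_j\omega^jf_j$ is entire. If $\Gamma$ is a lattice, it is
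periodic, because the residues of $u$ have zero sum. Otherwise it is periodic
and satisfies the bound in (L), by Lemma \ref{bound}. Therefore
\begin{equation}
u=f_0+\omega f_1+\omega^2f_2+\text{const},
\label{hermite}
\end{equation}
and $u$ belongs to $W$. This proves the first part of Theorem 1.

\medskip\noindent{\bf Remark.}
Let $m$ be the number of poles of $u$ modulo $\Gamma$. By (\ref{hermite}),
$1\le m\le3$. If $\Gamma$ is a lattice then $m=3$, since one or two distinct
cube roots of unity cannot have zero sum.

\section{Existence of solutions in the class $W$}

The idea is to pair $u$ with the function obtained by exchanging $\omega$ and
$\omega^2$ in (\ref{hermite}). In section \ref{secH} we show that the pair
obeys a first order system, whose first component satisfies an equation very
close to (\ref{ode}). Comparing the two equations gives the list for $m=3$
(section \ref{sec3}) and for $m=2$ (section \ref{sec2}). The case $m=1$
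(section \ref{sec1}) reduces to a Riccati equation, as in \cite{CN}.

\subsection{A cubic Hamiltonian system}\label{secH}

For constants $\lambda,p,q$, consider the system
\begin{equation}
U'=-V^2+\lambda U+p,\qquad V'=-U^2-\lambda V+q.
\label{sys}
\end{equation}
It reads $3U'=H_V$, $3V'=-H_U$, so it has the first integral
\[
H=U^3-V^3+3\lambda UV+3pV-3qU,
\]
whose value we denote by $h$. The system is not new. It is the autonomous
form of the one studied by Kecker \cite{Kecker} and Steinmetz
\cite{Steinmetz}, and for $p=q=0$ it goes back to Dixon \cite{Dixon}.
What matters here is its relation to (\ref{ode}).

\begin{lemma}\label{pair}
Let $u$ be a nonconstant meromorphic solution of (\ref{ode}). There are
constants $s,\lambda,p,q$ and a function
$V=f_0+\omega^2f_1+\omega f_2+\mathrm{const}$ such that $U=u-s$ and $V$
satisfy (\ref{sys}).
\end{lemma}

\begin{proof}
We first choose functions $g_j=f_{j+1}-f_{j+2}+\text{const}$ such that
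\begin{equation}
g_j^2+f_{j+1}'+f_{j+2}'=\text{const}.
\label{add}
\end{equation}
If $f_{j+1}$ or $f_{j+2}$ is zero, then $\Gamma$ is not a lattice, so
$\phi'+\phi^2$ is constant and $g_j=f_{j+1}-f_{j+2}$ will do. Otherwise put
$\alpha=z_{j+1}$, $\beta=z_{j+2}$ and
\[
g_j=\phi(z-\alpha)+\phi(\beta-z)+\phi(\alpha-\beta).
\]
As $\phi$ is odd, the Laurent series of $g_j$ at $\alpha$ and at $\beta$ have
no constant term. Hence the left side of (\ref{add}) has no pole, and it is
constant by (L). (This is the classical addition formula of Frobenius and
Stickelberger \cite[\S20.41]{WW}. The $g_j$ form a dressing chain of period
three \cite{VS}.)

Let $\theta=\omega-\omega^2$, so that $\theta^2=-3$. Define $U,V,\lambda$ by
the three equations
\[
\theta g_j=\omega^{-j}U-\omega^jV-\lambda/2 .
\]
Multiplying by $1$, $\omega^j$ or $\omega^{-j}$ and summing over $j$, we find
that $\lambda$ is constant and
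\[
U=\sum_j\omega^jf_j+\text{const},\qquad
V=\sum_j\omega^{-j}f_j+\text{const}.
\]
Thus $u-U$ is a constant $s$, by (\ref{hermite}). Squaring the three
equations gives
\[
-3g_j^2=\omega^{j}(U^2+\lambda V)+\omega^{-j}(V^2-\lambda U)-2UV+\lambda^2/4 .
\]
By (\ref{add}), $f_j'=g_j^2+(f_0+f_1+f_2)'+\text{const}$. Multiplying this by
$\omega^{j}$, then by $\omega^{-j}$, and summing over $j$ yields (\ref{sys}).
\end{proof}

Conversely, the system always has meromorphic solutions.

\begin{lemma}\label{exist}
For all $\lambda,p,q,h$ and every cube root of unity $r$, the system
(\ref{sys}) has a solution meromorphic in $\mathbb C$ with $H=h$ and
$U\sim r/z$, $V\sim r^2/z$ as $z\to0$.
\end{lemma}

\begin{proof}
Let $X$ be the projective closure of the curve $H=h$. In the coordinates
$t=1/U$, $w=V/U$ it reads $w^3=1+3\lambda wt+3(pw-q)t^2-ht^3$.
Near each of its three points at infinity $(t,w)=(0,r)$, the function $w$ is
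holomorphic in $t$, and (\ref{sys}) reduces on $X$ to the regular equation
\[
t'=w^2-\lambda t-pt^2 .
\]
So every point of $X$, finite or not, is the initial value of a unique local
solution in $X$. By compactness, all these solutions exist on a disc of one
fixed radius $\varepsilon>0$. A solution on $|z|<\rho$ therefore extends to
$|z|<\rho+\varepsilon$, and so to $\mathbb C$. The solution which starts at
$(0,r)$ has $t\sim r^2z$, as required.
\end{proof}

We now derive a third order equation from (\ref{sys}). Put $Y=(U^2-q)V$.
Differentiating the first equation gives $U''=2Y+2\lambda V^2+\lambda U'$.
Since $V^2=\lambda U+p-U'$, this becomes
\begin{equation}
2Y=U''+\lambda U'-2\lambda^2U-2\lambda p .
\label{Y}
\end{equation}
Next, multiply the first equation by $V$ and eliminate $V^3$ with $H=h$:
\[
VU'=h-U^3+3qU-2\lambda UV-2pV .
\]
Insert this in $Y'=2UVU'-(U^2-q)^2-\lambda Y$ and use $U^2V=Y+qV$:
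\[
Y'+5\lambda Y=-3U^4+8qU^2+2hU-q^2-4(pU+\lambda q)V .
\]
Together with (\ref{Y}), this gives the identity on which the classification
rests,
\begin{multline}
U'''+6U^4+6\lambda U''+3\lambda^2U'-16qU^2-(4h+10\lambda^3)U\\
+2q^2-10\lambda^2p+8(pU+\lambda q)V=0 .
\label{key}
\end{multline}

To compare (\ref{key}) with (\ref{ode}), take $U,V$ as in Lemma \ref{pair}.
At a pole where $U$ has residue $r$, the leading coefficients are as follows.
\[
\begin{array}{c|ccc|ccc|cc}
\text{function}&U^3&UU'&U''&UV&U^2&U'&V&U\\ \hline
\text{order of the pole}&3&3&3&2&2&2&1&1\\
\text{leading coefficient}&1&-r^2&2r&1&r^2&-r&r^2&r
\end{array}
\]
The residue $r$ takes $m$ distinct nonzero values. As functions on this set
of values, $r,r^2$ are linearly independent if $m\geq2$, and $1,r,r^2$ are if
$m=3$. Examining the orders $3,2,1$ in turn, we conclude:
\begin{itemize}
\item[(I)] If $m\ge2$, the functions $UU',U'',U^2,U',V,U,1$ are linearly
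independent over $\mathbb C$. If $m=3$, they remain so when $U^3$ and $UV$
are added.
\end{itemize}

\subsection{Solutions with three poles}\label{sec3}

Substitute $u=U+s$ in (\ref{ode}) and subtract (\ref{key}). The terms in
$U'''$ and $U^4$ cancel, and by (I) all the remaining coefficients vanish.
Those of $U^3$, $UV$ and $V$ give
\[
s=0,\qquad p=0,\qquad \lambda q=0,
\]
and the others then give
\begin{equation}
(A,B,C,D,E,F)=(6\lambda,\ 0,\ 3\lambda^2,\ -16q,\ -4h-10\lambda^3,\ 2q^2).
\label{three}
\end{equation}
This is $S_{3a}$ if $q=0$, and $S_{3b}$ if $\lambda=0$.

Conversely, any coefficients in $S_{3a}$ or $S_{3b}$ have the form
(\ref{three}) with $\lambda q=0$. For $p=0$ the identity (\ref{key}) is then
the equation (\ref{ode}), so the function $U$ of Lemma \ref{exist} is a
nonconstant meromorphic solution.

\medskip\noindent{\bf Remark.}
Eliminating $V$ between $V^2=\lambda u-u'$ and $H=h$ gives
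\[
(u'-\lambda u)(u'+2\lambda u)^2+(u^3-3qu-h)^2=0,
\]
which contains both third degree subequations of \cite{CN}.

\subsection{Solutions with two poles}\label{sec2}

Choose $a$ so that the residues are $\omega$ and $\omega^2$. With
$Q=U^2+UV+V^2-\lambda U+\lambda V$, we have
\begin{equation}
H=(U-V+\lambda)Q+(\lambda^2-3q)U-(\lambda^2-3p)V .
\label{factor}
\end{equation}
Since $H$ is constant, $(U-V+\lambda)Q$ has at most simple poles. The first
factor has a pole at every pole of $u$, because $r\ne r^2$. Hence $Q$ is
entire, and it is constant by (L). Now (\ref{factor}) is a linear relation
between $U,V,1$, so (I) gives
\begin{equation}
p=q,\qquad h=\lambda(3q-\lambda^2),\qquad Q=3q-\lambda^2 .
\label{conic}
\end{equation}
By the first equation of (\ref{sys}), the last condition reads
\[
(U+\lambda)V=U'-U^2+2q-\lambda^2 .
\]
Substitute this in (\ref{key}), and also in (\ref{Y}) after writing
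$Y=(U-\lambda)(U+\lambda)V+(\lambda^2-q)V$. We obtain $P_3=0$ and
$P_2=2(\lambda^2-q)V$, where
\begin{align*}
P_3={}&U'''+6U^4+6\lambda U''+(3\lambda^2+8q)U'-24qU^2\\
      &-6\lambda(\lambda^2+2q)U+18q(q-\lambda^2),\\
P_2={}&U''-2UU'+2U^3+3\lambda U'-2\lambda U^2-4qU+2\lambda(q-\lambda^2).
\end{align*}
Consequently
\begin{equation}
P_3+12sP_2=24s(\lambda^2-q)V .
\label{comb}
\end{equation}
The left side has the same terms in $U'''$, $U^4$ and $U^3$ as (\ref{ode})
with $u=U+s$. By (I), all their other coefficients agree too, and
$s(\lambda^2-q)=0$. So (\ref{ode}) is the equation $P_3+12sP_2=0$ with
$U=u-s$, and there are two cases.

If $s=0$, the coefficients are those of $P_3$,
\begin{gather*}
A=6\lambda,\qquad B=0,\qquad C=3\lambda^2+8q,\qquad D=-24q,\\
E=-6\lambda(\lambda^2+2q),\qquad F=18q(q-\lambda^2).
\end{gather*}
Here $A$ and $C$ are arbitrary, and eliminating $\lambda,q$ gives $S_{2A}$.

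If $q=\lambda^2$, then
\begin{multline*}
P_3+12sP_2=U'''+(6\lambda+12s)U''-24sUU'+(11\lambda^2+36\lambda s)U'\\
+6U^4+24sU^3-24\lambda(\lambda+s)U^2-6\lambda^2(3\lambda+8s)U ,
\end{multline*}
and setting $U=u-s$ gives
\begin{gather*}
A=6\lambda+12s,\qquad B=-24s,\qquad C=11\lambda^2+36\lambda s+24s^2,\\
D=-12(2\lambda^2+2\lambda s+3s^2),\qquad
E=6(2s-\lambda)(3\lambda^2+6\lambda s+4s^2),\\
F=6s(\lambda-s)(3\lambda^2+7\lambda s+3s^2).
\end{gather*}
Here $A$ and $B$ are arbitrary. Substituting $s=-B/24$ and
$\lambda=(2A+B)/12$ gives $S_{2B}$, factor by factor.

Conversely, coefficients in $S_{2A}$ or $S_{2B}$ arise in this way from some
$\lambda,q,s$ with $s(\lambda^2-q)=0$. Apply Lemma \ref{exist} with $p=q$,
$h=\lambda(3q-\lambda^2)$ and $r=\omega$. Then (\ref{factor}) becomes
$(U-V+\lambda)(Q-3q+\lambda^2)=0$. The first factor has a pole at $0$, so the
second one vanishes identically. Thus (\ref{conic}) holds, hence so does
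(\ref{comb}), and $u=U+s$ is a nonconstant meromorphic solution of (\ref{ode}).

\medskip\noindent{\bf Remark.}
Without the factor $c_2$, the set $S_{2B}$ would contain the equation
\[
u'''+6u^4+6u''+11u'-24u^2-18u-\tfrac34=0 .
\]
For this equation $a^3=1$, $A=6a$, $B=0$ and $C=11a^2$. It is not in $S_{3b}$
because $A\neq0$. It is not in $S_{3a}$, $S_{2A}$ or $S_{2B}$, each of which
would require $F=0$. It is not in $S_1$, which would require $E=6+12a$.
By Theorem 1, its meromorphic solutions are all constant.

\subsection{Solutions with one pole}\label{sec1}

Choose $a$ so that the residue is $1$. By (\ref{hermite}),
$u=\phi(z-z_0)+\text{const}$, and $\Gamma$ is not a lattice. Hence
\[
u'=-R(u),\qquad R(u)=u^2+b_1u+b_0,
\]
for some constants $b_1,b_0$. Conversely, every such Riccati equation has a
nonconstant meromorphic solution, namely $-\frac{b_1}2+\frac k2\coth\frac{kz}2$
with $k^2=b_1^2-4b_0$, or $-\frac{b_1}2+\frac1z$ if $k=0$.

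For such a solution, $u''=RR_u$ and $u'''=-R(R_u^2+2R)$. So it satisfies
(\ref{ode}) if and only if, identically in $u$,
\[
6u^4+Du^2+Eu+F=(u^2+b_1u+b_0)\bigl(6u^2+(6b_1-2A+B)u+b_2\bigr),
\]
where $b_2=b_1^2+2b_0-Ab_1+C$. The coefficients of $u^3$ and $u^2$ give
$12b_1=2A-B$ and $D=b_2+6b_0-6b_1^2$, whence
\begin{align*}
1152\,b_0&=44A^2-32AB+5B^2-144C+144D,\\
64\,b_2&=-4A^2+B^2+48C+16D .
\end{align*}
The two remaining conditions, $E=b_1(b_2-6b_0)$ and $F=b_0b_2$, are exactly
$S_1$. So $S_1$ is necessary when $m=1$, and it is sufficient for the existence
of a nonconstant meromorphic solution. The proof of Theorem 1 is complete.

\end{document}
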